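\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\longto}{\longrightarrow}
\def\bZ{{\mathbf{Z}}} \def\bP{{\mathbf{P}}} \def\bF{{\mathbf{F}}}
\def\bG{{\mathbf{G}}} \def\bA{{\mathbf{A}}}
\def\cO{{\mathcal{O}}} \def\cL{{\mathcal{L}}}
\def\rH{{\rm H}} \def\rR{{\rm R}} \def\fl{{\rm fl}}
\def\phi{\varphi}

\DeclareMathOperator\Pic{{Pic}}
\DeclareMathOperator\Spec{{Spec}}
\DeclareMathOperator\Br{{Br}}
\DeclareMathOperator\Aut{{Aut}}
\DeclareMathOperator\Gal{{Gal}}
\DeclareMathOperator\Tr{{Tr}}

\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
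\newtheorem{remark}{Remark}

\title{Unirational elliptic surfaces in Artin-Schreier towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a supersingular elliptic K3 surface in characteristic two, with separable $j$-map and a non-reduced fibre at infinity. We prove that its pull-back along any nonzero additive polynomial is unirational, and that so are all fibre products of such pull-backs. This answers Shioda's unirationality question, and proves the Tate conjecture, for families of non-isotrivial elliptic surfaces of arbitrarily large geometric genus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the theorem}

Let $X$ be a smooth projective surface over an algebraically closed field of characteristic $p>0$. One calls $X$ \emph{supersingular} if its Picard number $\rho(X)$ equals its second Betti number. Shioda \cite{Shioda74} showed that
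\[
	X \text{ is unirational} \quad\Longrightarrow\quad X \text{ is supersingular},
\]
and asked whether the converse holds for simply connected $X$ \cite{Shioda77}. For K3 surfaces this is a conjecture of Artin \cite{Artin74}. It was proved by Rudakov and Shafarevich for $p=2$ \cite{RS78}, and recently by Zou for odd $p$ and Artin invariant at most $9$ \cite{Zou26}. For arbitrary surfaces the converse is false, by an example of Church \cite{Church25}.

The next case after that of K3 surfaces is that of elliptic surfaces over $\bP^1$ with a section and with geometric genus $p_g>1$. Here, to my knowledge, the question is open. Such surfaces can be obtained from elliptic K3 surfaces by base change. However, a separable base change will usually destroy unirationality, and supersingularity with it.

\bigskip

We will show that in characteristic two both properties persist in certain infinite towers of separable base changes.

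Let $k$ be an algebraically closed field of characteristic $2$ and let $t$ be the coordinate on $\bP^1=\bP^1_k$.

\begin{definition}\label{defadm}
An elliptic surface $X\to\bP^1$ with a section is \emph{admissible} if
\begin{enumerate}
\item $X$ is a supersingular K3 surface;
\item the $j$-invariant of the generic fibre is not a square in $k(t)$;
\item the fibre over $t=\infty$ is not reduced, that is, it is of type ${\rm I}_n^\ast$, ${\rm IV}^\ast$, ${\rm III}^\ast$ or ${\rm II}^\ast$.
\end{enumerate}
\end{definition}

There are families of admissible surfaces with at least six moduli, \emph{see} \S\ref{secexamples}.

Recall that a polynomial $f\in k[w]$ is \emph{additive} if it has the form
\[
	f = f_0 w + f_1 w^2 + \cdots + f_r w^{2^r}.
\]
If $f_0\neq 0$ then $t=f(w)$ defines a Galois cover of $\bP^1$ which is a compositum of Artin-Schreier covers. For $f\neq 0$ we write $X_f$ for the relatively minimal elliptic surface over the $w$-line obtained from $X$ by the substitution $t=f(w)$. The degree of its $j$-map is at least $\deg f$, so
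\[
	p_g(X_f) \geq \tfrac{1}{12}\deg f - 1.
\]

\begin{theorem}\label{mainthm}
Let $X$ be admissible and let $f$ be a nonzero additive polynomial. Then $X_f$ is unirational. More generally, if $X_1,\ldots,X_n$ are admissible then the fibre product of $X_{1,f},\ldots,X_{n,f}$ over the $w$-line is unirational.
\end{theorem}

Section \ref{secoverview} deduces this from three statements about torsors under the generic fibre of $X$, and these occupy sections \ref{secflat}--\ref{secvariation}. In section \ref{seccomplement} we extend the theorem to fibrations without a section.

\begin{corollary}\label{cor}
Let $X$ be admissible with generic fibre $E$, and let $f$ be a nonzero additive polynomial.
\begin{enumerate}
\item The surface $X_f$ is supersingular, and the rank of $E(k(w))$ is $N-4$, where $N$ is the degree of the conductor of $E$ over $k(w)$.
\item If $E$ and $f$ are defined over a finite field $\bF_q$, then the Tate conjecture holds for $X_f$, and the conjecture of Birch and Swinnerton-Dyer holds for $E$ over $\bF_q(w)$.
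\item For all $\lambda\in k$ the quadratic twist of $X$ by $u^2+u=\lambda t$ is unirational, and this family of twists has finite geometric monodromy on $\rH^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Supersingularity follows from \cite{Shioda74}, and it implies the Tate conjecture over every finite field of definition. The remaining assertions of (1) and (2) are the standard translations in terms of $E$, \emph{see} \cite[Lecture 3]{Ulmer11}. For $\lambda\neq0$ the twist in (3) is birational to a quotient of $X_f$ with $f=(w^2+w)/\lambda$. This applies also over an algebraic closure of $k(\lambda)$ with $\lambda$ transcendental. So the $\rH^2$ of the generic twist is spanned by divisors, and these are defined over a finite extension of $k(\lambda)$.
\end{proof}

Theorem \ref{mainthm} settles Shioda's question only for the surfaces in these towers. The following remains open.

\begin{question}
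Is every supersingular elliptic surface over $\bP^1_k$ with a section and with non-constant $j$-invariant unirational?
\end{question}

\begin{remark}
For $n=1$ and $f=w$ the theorem is contained in \cite{RS78}. The proof there uses a quasi-elliptic fibration on $X$, whose fibres have no reason to remain rational after a separable base change in $t$.
\end{remark}

\begin{remark}
The idea of sweeping out an elliptic K3 surface by the images of rational multisections of its varying torsors is due to Zou \cite{Zou26}, who carries it out in odd characteristic. The one-parameter families of torsors go back to Artin \cite{Artin74}, and were studied in depth by Bragg and Lieblich \cite{BL18}. What we add is that in characteristic two a non-reduced fibre forces suitable bisections to be ramified over one \emph{fixed} point. Any compositum of double covers of genus zero which are ramified over the same point has genus zero again, and this is what allows us to leave the class of K3 surfaces.
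\end{remark}

\begin{remark}
The standard sources of non-isotrivial unirational elliptic surfaces with $p_g>1$ are inseparable base changes of rational elliptic surfaces \cite{Katsura81} and quotients of Fermat surfaces \cite{Shioda86}, \cite{Ulmer02}. Pries and Ulmer \cite{PU16} prove the Tate conjecture in certain Artin-Schreier towers, for surfaces which by construction are dominated by products of curves. Theorem \ref{mainthm} does not require the equation of $X$ to have any such special shape.
\end{remark}

\section{Examples}\label{secexamples}

The proof of Theorem \ref{mainthm} does not depend on this section.

\begin{example}\label{ex9}
Consider the elliptic K3 surface
\[
	y^2+xy=x^3+t^9.
\]
It has $j=t^{-9}$ and a fibre of type ${\rm I}_0^\ast$ over $\infty$. In the coordinates $m=t^4/x$ and $z=y/x$ the equation reads
\[
	z^2+z = m^{-1}t^4+m^2t.
\]
Over $k(m^{1/4})$ this is the Artin-Schreier cover of the $t$-line given by $(m^2+m^{-1/4})\,t$, which is a rational curve. So the surface is unirational, hence admissible. In this example the bisections needed for Theorem \ref{mainthm} can be read off from the equation.
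\end{example}

\begin{example}
The Weierstrass equations
\[
	y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
in which $a_1,a_2,a_3,a_4,a_6\in k[t]$ have degree at most $1,3,4,6,9$ form an affine space of dimension $28$. In a neighbourhood of Example \ref{ex9} they define K3 surfaces with a fibre of type ${\rm I}_0^\ast$ over $\infty$ and with $j$ not a square.

These surfaces have $\rho\geq 6$. If the height $h$ of the formal Brauer group is finite then $\rho\leq 22-2h$, so $h\leq 8$. If it is infinite then $\rho=22$. Moreover, the locus $h>i$ is locally cut out by one equation in the locus $h\geq i$ (for these facts see \cite{Artin74}). Hence the admissible equations form a locus of dimension at least $20$ near Example \ref{ex9}. The coordinate changes preserving the shape of the equation form a group of dimension $14$, which leaves at least six moduli.
\end{example}

\begin{example}
In Definition \ref{defadm} one cannot replace ``not reduced'' by ``additive''. The K3 surface $X$ given by $y^2+xy=x^3+t^{11}$ is supersingular, because $11$ divides $2^5+1$ \cite{Ulmer02}, and it has a fibre of type ${\rm II}$ over $\infty$. Let $\lambda\in\bF_{16}$ have absolute trace $1$ and let $X'$ be the twist
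\[
	y^2+xy=x^3+\lambda t x^2+t^{11}.
\]
Then $\#X'(\bF_{16})\equiv 1+S \pmod{16}$, where
\[
	S=\sum_{t\in \bF_{16}}\sum_{x\in\bF_{16}^\times} (-1)^{\Tr(x+t^{11}/x+\lambda t)}.
\]
Let $\omega$ be the Teichm\"uller character of $\bF_{16}^\times$ and $g_i$ the Gauss sum of $\omega^{-i}$. Expanding the Kloosterman sum in characters, and using $11\equiv -4\pmod{15}$ and $g_{2i}=g_i$, we get
\[
	15\,S=-16+\sum_{i=1}^{14} g_i^3\,\omega(\lambda)^{4i}.
\]
By Stickelberger's theorem the $2$-adic valuation of $g_i$ is the binary digit sum of $i$. Modulo $16$ only $i=1,2,4,8$ contribute, and since $\Tr\lambda=1$ we find that $S$ has valuation $3$. So $X'$ is not supersingular, and $X_f$ is not unirational for $f=(w^2+w)/\lambda$.
\end{example}

\section{Notation and conventions}

\emph{The surface.} Unless several surfaces are being considered, $X\to\bP^1$ is a fixed admissible surface with generic fibre $E$. We denote by $W\to\bP^1$ its Weierstrass model, obtained by contracting the components of fibres which do not meet the zero section $O$. Its fibres are integral and its singularities are rational double points. The smooth locus $J$ of $W\to \bP^1$ is the identity component of the N\'eron model of $E$, and it acts on $W$ by translations.

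\emph{Torsion.} Since $j\neq 0$, the curve $E$ has an equation $y^2+xy=x^3+a_2x^2+j^{-1}$, and its point of order two is $(0,j^{-1/2})$. Since ${\rm d}j\neq 0$, this point is not defined over any separable extension of $\Omega(t)$, for any algebraically closed field $\Omega\supset k$.

\emph{Mordell-Weil groups.} Let $\Omega\supset k$ be algebraically closed. As $j$ is not constant, the Lang-N\'eron theorem shows that $E(L)$ is finitely generated for every finite extension $L$ of $\Omega(t)$, and that $E(\Omega(t))=E(k(t))$.

\emph{Cohomology.} With coefficients in a finite group scheme we use the flat topology, and otherwise the \'etale topology. The group $\Aut(\Omega/k)$ acts on $\rH^1(\Omega(t),E)$. We say that a class in this group \emph{moves} if its orbit is infinite.

\emph{Coverings.} Let $B$ be a $k$-scheme. A \emph{$2$-covering} over $\bP^1_B$ is a $J$-torsor $T$ over $\bP^1_B$ together with a map $\phi\colon T\to J$ such that
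\[
	\phi(x+P)=\phi(x)+2P
\]
for all local sections $x$ of $T$ and $P$ of $J$. The trivial one is $(J,2)$. Under the contracted product the isomorphism classes form a group $S(B)$, and there is an exact sequence
\begin{equation}\label{selmer}
	0\longto J(\bP^1_B)/2 \longto S(B) \longto \rH^1(\bP^1_B,J)[2]\longto 0.
\end{equation}

\section{Overview of the proof}\label{secoverview}

In this section $\Omega$ is an algebraic closure of a rational function field $k(s)$, and $\kappa\subset\Omega$ is the perfect closure of $k(s)$.

Because $X$ is supersingular, the group $\rH^2(X_\fl,\mu_2)$ contains a copy of $\bG_a$. In sections \ref{secflat} and \ref{secfamily} we turn this into a family of $2$-coverings with a \emph{rational} base.

\begin{theorem}\label{thmfamily}
There are a dense open $U\subset \Spec k[s]$, a point $s_0\in U(k)$ and a $2$-covering $(T,\phi)$ over $\bP^1_U$ such that
\begin{enumerate}
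\item the fibre of $(T,\phi)$ over $s_0$ is trivial;
\item the class of $T$ in $\rH^1(\Omega(t),E)$ moves.
\end{enumerate}
\end{theorem}

Fix such a family. In section \ref{secbisection} we compactify its generic member to a K3 surface, and we find a rational bisection which meets a double component of the fibre over $\infty$. This gives the following.

\begin{theorem}\label{thmbisection}
There are $a,c\in\kappa$ such that $T$ has a point $x$ over the quadratic extension $\kappa(u)$ of $\kappa(t)$ defined by
\[
	t=u^2+au+c.
\]
If $a=0$ then $x$ can be chosen such that $\phi(x)=0$.
\end{theorem}

The point $P=\phi(x)\in E(\kappa(u))$ defines a rational curve on $X_\kappa$. It could a priori be defined over $k$, and this is excluded in section \ref{secvariation}.

\begin{theorem}\label{thmvariation}
With $a$ and $P$ as above,
\begin{enumerate}
\item $a$ is transcendental over $k$;
\item the morphism $P\colon\Spec\kappa(u)\to X$ is dominant.
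\end{enumerate}
\end{theorem}

\medskip

Granting these statements, the main theorem is a matter of composing Artin-Schreier covers.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply the three theorems to each $X_i$, with independent variables $s_1,\ldots,s_n$. We obtain $a_i$, $c_i$ and $P_i$, and the $a_i$ are algebraically independent over $k$. Let $M$ be the perfect closure of $k(s_1,\ldots,s_n)$, and let $C\subset\bA^{n+1}_M$ be the curve given by
\[
	u_i^2+a_iu_i+c_i=f(w), \qquad i=1,\ldots,n.
\]
It is a torsor under the subgroup $H\subset\bG_a^{n+1}$ given by the same equations without the $c_i$.

The projection to the $w$-line makes $H$ into an \'etale $(\bZ/2\bZ)^n$-cover, with Artin-Schreier classes $a_i^{-2}f(w)$. We claim that $H$ is geometrically connected. A non-empty sum of these classes has the form $\lambda f(w)$ with $\lambda$ transcendental over $k$. Modulo elements of the form $g^2+g$ it is equal to
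\[
	\Big(\sum_{e} (\lambda f_e)^{1/2^e}\Big)\, w.
\]
The coefficient is nonzero since $\lambda$ is transcendental and $f\neq0$. So the class is nontrivial over $\bar M(w)$, which proves the claim.

Thus $H$ is a smooth connected unipotent group of dimension one over a perfect field. It is therefore isomorphic to $\bG_a$, and $C\cong\bA^1_M$.

The functions $w$ and $u_i$ and the points $P_i$ define a morphism from $\Spec M(C)$ to the fibre product. By Theorem \ref{thmvariation} the element $s_i$ is algebraic over the field generated over $k$ by $t$ and the coordinates of $P_i$. So the residue field of the image has transcendence degree $n+1$, and the morphism is dominant. Since $M(C)$ is a union of purely transcendental extensions of $k$, the fibre product is unirational.
\end{proof}

\section{Flat cohomology with $\mu_2$ coefficients}\label{secflat}

The following result is Artin's \cite[\S4]{Artin74}. It is the only place where we use that $X$ is supersingular. We recall how it follows from the representability theorem of Bragg and Olsson, which holds in every characteristic.

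\begin{proposition}\label{propartin}
There are homomorphisms
\[
	\alpha\colon \Omega\longto \Br(X_\Omega)
\]
with finite kernel, functorial in the algebraically closed field $\Omega\supset k$.
\end{proposition}

\begin{proof}
Let $g\colon X\to\Spec k$ be the structure map. By \cite[Corollary 1.6]{BO21} the flat sheaf $\rR^2g_\ast\mu_2$ is an affine group scheme $G$ of finite type over $k$, and $G(\Omega)=\rH^2(X_{\Omega,\fl},\mu_2)$. The Picard scheme of $X$ is \'etale and torsion-free, so by the Kummer sequence the formal completion of $G$ is the kernel of $2$ on the formal Brauer group of $X$. Since $\rho(X)=22$, the latter is $\widehat{\bG}_a$. Hence $G$ is smooth of dimension one. It is affine and killed by $2$, so its identity component is $\bG_a$. We take for $\alpha$ the restriction to this component of the map $G(\Omega)\to\Br(X_\Omega)$, whose kernel is the finite group $\Pic(X)/2$.
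\end{proof}

By the theorem of Artin and Grothendieck \cite[\S4]{Grothendieck68} we have functorial identifications
\[
	\Br(X_\Omega)=\rH^1(\bP^1_\Omega,\mathcal N)=\Sha(E/\Omega(t))\subset \rH^1(\Omega(t),E),
\]
where $\mathcal N$ is the N\'eron model of $E$. The quotient $\mathcal N/J$ is a skyscraper sheaf with finite stalks. We thus have an exact sequence
\begin{equation}\label{neron}
	0\longto F_0\longto \rH^1(\bP^1_\Omega,J)\longto \Br(X_\Omega)\longto 0,
\end{equation}
in which $F_0$ is the product of the component groups modulo the image of $E(k(t))$. In particular $F_0$ is finite and does not depend on $\Omega$.

\section{A family of $2$-coverings}\label{secfamily}

To prove Theorem \ref{thmfamily} we lift $\alpha$ to the group of $2$-coverings. This requires a finite cover of the parameter line, and we need this cover to be rational.

Let $F$ be the kernel of $S(\Omega)\to\Br(X_\Omega)$. By (\ref{selmer}) and (\ref{neron}) it is an extension of $F_0[2]$ by $J(\bP^1)/2$. So it is finite and does not depend on $\Omega$.

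\begin{lemma}\label{lemlift}
For all algebraically closed $\Omega\supset k$ and all $m\in\Omega$ the class $\alpha(m)$ lifts to $S(\Omega)$.
\end{lemma}

\begin{proof}
By (\ref{selmer}) it suffices to lift $\alpha(m)$ to an element of $\rH^1(\bP^1_\Omega,J)$ killed by $2$. By (\ref{neron}) the obstruction is a functorial homomorphism $o\colon\Omega\to F_0/2F_0$. By functoriality $o$ takes the same value at all elements transcendental over $k$. Comparing $s$, $s'$ and $s+s'$ for independent $s$ and $s'$, we see that this value is zero. After enlarging $\Omega$ every element is a sum of two transcendental ones, so $o=0$.
\end{proof}

Now let $M$ be any field containing $k$ and let $m\in M$. The lifts of $\alpha(m)$ to $S(\bar M)$ form an $F$-torsor with a continuous action of the absolute Galois group of $M$. Denote its class by
\[
	\chi(m)\in\rH^1(M,F).
\]
The map $\chi$ is additive, and functorial in $M$.

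\begin{lemma}\label{lemrational}
The class $\chi(s)\in\rH^1(k(s),F)$ is split by a finite extension of $k(s)$ which is a rational function field over $k$.
\end{lemma}

\begin{proof}
The Galois action on $F$ is trivial and $2\chi(s)=\chi(2s)=0$, so $\chi(s)$ is a homomorphism with values in $F[2]$. After choosing a basis it is given by finitely many Artin-Schreier classes. Represent one of these by $g\in k(s)$, such that only odd exponents occur in the partial fraction expansion of $g$. Additivity of $\chi$ says that the Artin-Schreier class of
\[
	g(s+s')+g(s)+g(s')
\]
over $k(s,s')$ is trivial. In particular this function has no pole of odd order along any line in $\bP^2$. A pole of $g$ at $b\in k$ would give such a pole along $s+s'=b$, so $g$ is a polynomial. If its degree $e$ were larger than one, then $(s+s')^e+s^e+s'^e\neq0$ would give such a pole along the line at infinity. Hence $g$ is linear.

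It follows that $\chi(s)$ is split by the identity component of a group of the form
\[
	\{(s,y_1,\ldots,y_l) : y_i^2+y_i=\lambda_i s \text{ for all } i\}
\]
with $\lambda_i\in k$, and this component is isomorphic to $\bG_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfamily}]
By Lemmas \ref{lemlift} and \ref{lemrational} we can find a rational function field $k(s)$, a non-constant $m\in k(s)$, and a lift $\xi\in S(\Omega)$ of $\alpha(m)$ which is invariant under $\Gal(\Omega/\kappa)$. Here $\Omega$ and $\kappa$ are the algebraic and the perfect closure of $k(s)$. The automorphism group of a $2$-covering over $\bP^1_\Omega$ is $J(\bP^1_\Omega)[2]=0$. So the $2$-covering $\xi$ descends to $\kappa$, and then to $k(s^{1/2^e})$ for some $e$. Renaming the variable we may assume that $e=0$.

Spread out $\xi$ over a dense open $U$ of the $s$-line on which $m$ is regular. Choose $s_0\in U(k)$ and let $(T,\phi)$ be the difference of $\xi$ and the constant family with fibre $\xi_{s_0}$. Then (1) holds. The class of $T$ over $\Omega(t)$ differs from $\alpha(m)$ by a class fixed by $\Aut(\Omega/k)$. Since $m$ is transcendental and $\alpha$ has finite kernel, it moves.
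\end{proof}

\section{A rational bisection}\label{secbisection}

Let $(T,\phi)$ be as in Theorem \ref{thmfamily}, and consider the twist
\[
	Y=T\times^J W \longto\bP^1_U
\]
of the Weierstrass model. It is an algebraic space which \'etale locally on $\bP^1_U$ is isomorphic to $W$, and its smooth locus over $\bP^1_U$ is $T$.

For a local section $x$ of $T$ consider the relative divisor
\begin{equation}\label{divisor}
	[x]+[x-\phi(x)]
\end{equation}
on $Y$. Replacing $x$ by $x+P$ translates the first point by $P$ and the second by $-P$. So the class of (\ref{divisor}) does not depend on $x$, and it defines a global section of the relative Picard functor of $Y\to\bP^1_U$. Since $\Br(\bP^1_U)=\Br(U)=0$, this section comes from a line bundle $\cL$ on $Y$. It has degree two on the fibres. It is thus relatively ample, and $Y$ is a scheme, projective and flat over $U$.

\begin{lemma}
One can choose $\cL$ such that $\cL^2=0$ on all fibres of $Y\to U$.
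\end{lemma}

\begin{proof}
The number $\cL^2$ is constant on $U$. The fibre over $s_0$ is $W$, and there (\ref{divisor}) is $[x]+[-x]$. So $\cL$ restricts to the product of $\cO(2O)$ and the pull-back of $\cO_{\bP^1}(e)$ for some integer $e$. Since $O^2=-2$ we have $\cL^2=4e-8$. It suffices to twist by $\cO_{\bP^1}(2-e)$.
\end{proof}

We now work on the geometric generic fibre $Y_\Omega$. Translations preserve the invariant differential, so the relative dualizing sheaf of $Y_\Omega$, like that of $W$, is the pull-back of $\cO_{\bP^1}(2)$. It follows that $Y_\Omega$ has trivial dualizing sheaf and that $\chi(\cO_{Y_\Omega})=2$. Its singularities are rational double points. Its minimal resolution $\tilde Y$ therefore has trivial canonical bundle, and $\tilde Y$ is isomorphic to $X_\Omega$ \'etale locally on $\bP^1_\Omega$.

\begin{lemma}\label{lempencil}
All members of $|\cL|$ on $Y_\Omega$ are integral, and through every point of $Y_\Omega$ passes exactly one of them.
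\end{lemma}

\begin{proof}
The class of $T$ moves, so $Y_\Omega\to\bP^1_\Omega$ has no section. The horizontal part $R$ of a member of $|\cL|$ has degree two, so it must be integral. As the fibres are integral, the vertical part is a sum of $e\geq0$ whole fibres. Hence $R$ is a Cartier divisor with $R^2=-4e$. By adjunction $R^2\geq-2$, so $e=0$.

The bundle $\cL^{-1}$ has no sections, so Serre duality and Riemann-Roch give $h^0(\cL)\geq2$. Thus some member passes through any given point. Two distinct members are disjoint, because they are integral and $\cL^2=0$.
\end{proof}

The fibre of $X$ over $\infty$ is reducible, so $Y_\Omega$ has a unique singular point $z$ over $\infty$. Let $R$ be the member of $|\cL|$ through $z$ and let $\tilde R$ be its strict transform on $\tilde Y$.

\begin{proposition}\label{propramified}
The curve $\tilde R$ is smooth and rational, and the map $\tilde R\to\bP^1_\Omega$ is of degree two and totally ramified over $\infty$.
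\end{proposition}

\begin{proof}
The pull-back of $R$ to $\tilde Y$ is $\tilde R+Z$, where $Z$ is effective and exceptional and contains all curves over $z$. For every exceptional curve $\Theta$ we have
\begin{equation}\label{orth}
	Z\cdot\Theta=-\tilde R\cdot\Theta\leq0.
\end{equation}
Since $R^2=0$ we find that $\tilde R^2=Z^2$. The exceptional curves span an even negative definite lattice, so $Z^2\leq-2$, while $\tilde R^2\geq-2$ by adjunction. Hence $\tilde R^2=Z^2=-2$ and $\tilde R\cong\bP^1$.

We also see that $Z$ is a root in the irreducible root lattice spanned by the curves over $z$. By (\ref{orth}) it is dominant, so it is the highest root. In other words, the fibre of $\tilde Y$ over $\infty$ is $Z+\Theta_0$, where $\Theta_0$ is the component which is not contracted in $Y_\Omega$. Therefore
\[
	\tilde R\cdot\Theta=-Z\cdot\Theta=\Theta_0\cdot\Theta
\]
for all curves $\Theta$ over $z$. In each of the types ${\rm I}_n^\ast$, ${\rm IV}^\ast$, ${\rm III}^\ast$ and ${\rm II}^\ast$, every component of multiplicity one meets a component of multiplicity two. So $\tilde R$ meets a component of multiplicity two, and $1/t$ has a double zero on $\tilde R$ at the point of intersection.
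\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbisection}]
The surface $Y_\Omega$, the bundle $\cL$ and the point $z$ are defined over the perfect field $\kappa$. By the uniqueness in Lemma \ref{lempencil}, so are $R$ and its normalization $\tilde R$. The unique point of $\tilde R$ over $\infty$ is $\kappa$-rational. So $\tilde R\cong\bP^1_\kappa$, with a coordinate $u$ in which $t$ is a quadratic polynomial. As $\kappa$ is perfect we can scale $u$ to make this polynomial monic. The generic point of $R$ is the required $x\in T(\kappa(u))$.

If $a=0$ then $\kappa(u)/\kappa(t)$ is purely inseparable, and over $\kappa(u)$ the divisor cut out by $R$ on the generic fibre is $2[x]$. It is linearly equivalent to (\ref{divisor}), so $\phi(x)=0$.
\end{proof}

\section{Variation of the bisection}\label{secvariation}

Put $K=\Omega(t)$ and $L=\Omega(u)$. Let $a$, $x$ and $P=\phi(x)$ be as in Theorem \ref{thmbisection}. We first treat assertion (1) of Theorem \ref{thmvariation}.

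\begin{proposition}\label{proptransc}
The element $a$ does not lie in $k$.
\end{proposition}

\begin{proof}
We will show that otherwise the class of $T$ lies in a finite subgroup of $\rH^1(K,E)$ which is stable under $\Aut(\Omega/k)$. This is impossible, since the class moves.

Assume that $a\in k^\times$. Over $\Omega$ we can remove $c$ by translating $u$, so $L/K$ is obtained by extension of constants from a separable quadratic extension of $k(t)$. The kernel of
\[
	\rH^1(K,E)\longto\rH^1(L,E)
\]
is then stable under $\Aut(\Omega/k)$, and it contains the class of $T$. It equals $\rH^1(\Gal(L/K),E(L))$, which is finite as $E(L)$ is finitely generated.

Now assume that $a=0$. Let $V\subset\bA^1_k$ be the open set where $E$ has good ordinary reduction. Over $V$ we have an exact sequence
\[
	0\longto\mu_2\longto J[2]\longto\bZ/2\bZ\longto0.
\]
Over $V_\Omega$ the torsor $T$ is induced from the $J[2]$-torsor $\phi^{-1}(0)$. The latter has the point $x$ over the purely inseparable extension $L$ of $K$, so the induced $\bZ/2\bZ$-torsor is trivial. Hence the class of $T$ lies in the image of
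\[
	\rH^1(V_{\Omega,\fl},\mu_2)=\Gamma(V_\Omega,\cO^\times)\otimes\bZ/2\bZ,
\]
which again is finite and stable under $\Aut(\Omega/k)$.
\end{proof}

In particular $L/K$ is separable. Let $\sigma$ be its nontrivial automorphism.

\begin{lemma}\label{lemgenerate}
The coordinates of $P$ generate $L$ over $K$.
\end{lemma}

\begin{proof}
Write $\sigma x=x+Q$ with $Q\in E(L)$, so that $\sigma P=P+2Q$. We have $Q\neq0$ because $T(K)$ is empty, and $E(L)[2]=0$ because $L/K$ is separable. So $\sigma P\neq P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvariation}]
Assertion (1) is Proposition \ref{proptransc}. Suppose that (2) fails. Then the closure of the image of $P$ is an integral curve $D\subset X$, defined over $k$ and dominating $\bP^1$. By Lemma \ref{lemgenerate} the function field of $D_\Omega$ is isomorphic to $L$ over $K$. So the Artin-Schreier class of $L/K$ is invariant under $\Aut(\Omega/k)$. This class is represented by $a^{-2}t$, and distinct multiples of $t$ by elements of $\Omega$ represent distinct classes. It follows that $a$ is fixed by $\Aut(\Omega/k)$, which contradicts (1).
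\end{proof}

\section{Complement: fibrations without a section}\label{seccomplement}

The bisections of section \ref{secbisection} also split all locally trivial torsors under $E$. To see this we need the sharper form of Proposition \ref{propartin}, which says that
\[
	\alpha\colon k\longto\Br(X)=\Sha(E/k(t))
\]
is surjective. This is \cite[Theorem 4.3]{Artin74}. The flat duality assumed there was established by Milne \cite{Milne76}, see also \cite[II.7.2]{Illusie79}.

\begin{theorem}
Let $X_1,\ldots,X_n$ be admissible, with generic fibres $E_1,\ldots,E_n$. For each $i$ let $T_i$ be a curve of genus one representing a class in $\Sha(E_i/k(t))$. Let $f$ be a nonzero additive polynomial and $t=f(w)$. Then the function field of
\[
	(T_1\times\cdots\times T_n)\otimes_{k(t)}k(w)
\]
is unirational over $k$.
\end{theorem}

\begin{proof}
Call an extension of $k(t)$ \emph{additive} if it is given by $t=g(v)$ for a nonzero additive polynomial $g$. Any two additive extensions are contained in a third. Indeed, the reduced identity component of the fibre product of two isogenies $\bG_a\to\bG_a$ is isomorphic to $\bG_a$.

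Let $X$ be admissible, and keep the notation of the proof of Theorem \ref{thmfamily}. The point $x$ of Theorem \ref{thmbisection} is defined over a finite purely inseparable cover of a dense open subset of $U$, so we can specialize it. We find that for all but finitely many $b\in U(k)$ the class
\[
	\alpha\big(m(b)-m(s_0)\big)
\]
is split by $t=u^2+a(b)u+c(b)$. After translating $u$ this is an additive extension. The elements $m(b)-m(s_0)$ so obtained form a cofinite subset of $k$, so every element of $k$ is a sum of two of them. Since $\alpha$ is surjective, every class in $\Sha(E/k(t))$ is split by an additive extension.

We can therefore choose an additive extension $k(v)$ of $k(t)$ which contains $k(w)$ and splits all the $T_i$. Over $k(v)$ the product of the $T_i$ is isomorphic to the product of the $E_i$, and we conclude by Theorem \ref{mainthm}.
\end{proof}

\bigskip
\end{document}
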